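\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\bv}{\mathbf v}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Powers of sequences and orders of convergence]{Powers of sequences and orders of convergence of multiple ergodic averages}
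\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a sequence of integers $(s_n)$ good for $\ell$-convergence if the averages $\frac1N\sum_{n=1}^N T^{s_n}f_1\cdots T^{\ell s_n}f_\ell$ always converge in the mean. We determine all the possibilities for the set of pairs $(k,\ell)$ such that $(s_n^k)$ is good for $\ell$-convergence. The only relation between different powers is the one imposed by the spectral theorem. In particular, there is an increasing sequence that is good for $\ell$-convergence for every $\ell$, while none of its higher powers is good for $2$-convergence. This disproves three conjectures of Frantzikinakis, Johnson, Lesigne and Wierdl. We also solve the same problem for sequences of positive density, where the answer is different.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main result}
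A sequence of integers $(s_n)$ is \emph{good for $\ell$-convergence} if the averages
\begin{equation}\label{E:avg}
\frac1N\sum_{n=1}^N T^{s_n}f_1\cdot T^{2s_n}f_2\cdots T^{\ell s_n}f_\ell
\end{equation}
converge in $L^2(\mu)$ for every invertible probability preserving system $(X,\mu,T)$ and all $f_1,\dots,f_\ell\in L^\infty(\mu)$. By theorems of Host and Kra (\cite{HK1,HK2}) and Leibman (\cite{L1}), the sequence $1,2,3,\dots$ and all its powers have this property for every $\ell$.

Suppose that we only know that $(s_n)$ is good for $\ell$-convergence for every $\ell$. Must $(s_n^2)$ be good for $2$-convergence? More generally, how are the convergence properties of the different powers of a sequence related? The following function records all of them.

\begin{definition}
The \emph{profile} of $(s_n)$ is the function $L\colon\N\to\{0,1,2,\dots,\infty\}$ such that $(s_n^k)$ is good for $\ell$-convergence exactly when $\ell\le L(k)$.
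\end{definition}

One relation is known from work of Frantzikinakis, Lesigne and Wierdl (\cite{FLW1}). If $(s_n^m)$ is good for $k$-convergence, then the averages of $e^{2\pi i s_n^{km}\theta}$ converge for all real $\theta$ (see Lemma~\ref{L:C}(ii)). By the spectral theorem, every profile therefore satisfies
\begin{equation}\label{E:A}
L(m)\ge k\ \Longrightarrow\ L(km)\ge1\qquad(k,m\in\N).
\end{equation}
In the other direction, Frantzikinakis, Johnson, Lesigne and Wierdl (\cite{FJLW}) proved that for one fixed $\ell$, the set $\{k\colon L(k)\ge\ell\}$ can be any subset of $\N$. They conjectured that different values of $\ell$ are tied together by the stronger relation
\begin{equation}\label{E:B}
L(m)\ge k\ell\ \Longrightarrow\ L(km)\ge\ell\qquad(k,\ell,m\in\N),
\end{equation}
which would answer our first question positively. We show that there is in fact no relation other than \eqref{E:A}.

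\begin{bigthm}\label{T:A}
A function $L\colon\N\to\{0,1,2,\dots,\infty\}$ is the profile of a strictly increasing sequence of positive integers if and only if it satisfies \eqref{E:A}.
\end{bigthm}

\subsection{Consequences, and sequences of positive density}
Taking $L=\ell-1$ on a set $B$ and $L=\ell$ off $B$ recovers the mean convergence theorems of \cite{FJLW}. Taking $L=1$ on $B$ and $L=\infty$ off $B$ gives the following.

\begin{corollary}\label{C:main}
For every $B\subset\N$ there is a strictly increasing sequence $(s_n)$ of positive integers such that
\begin{itemize}
\item if $g\notin B$, then $(s_n^g)$ is good for $\ell$-convergence for all $\ell\in\N$;
\item if $b\in B$, then $(s_n^b)$ is not good for $2$-convergence.
\end{itemize}
\end{corollary}

With $B=\{2,3,\dots\}$ this disproves Conjecture~1 of \cite{FJLW}, which says that $L(1)=\infty$ implies $L\equiv\infty$. It also disproves their Conjecture~2, the relation \eqref{E:B}, for all $k,\ell\ge2$. Their Conjecture~3 says that $\ell$-convergence can be tested on $\ell$-step nilsystems, or on $\ell$-step nilsequences. The squares of the same sequence show that it too fails for every $\ell\ge2$.

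\begin{corollary}\label{C:nil}
There is a strictly increasing sequence $(t_n)$ that is not good for $2$-convergence, although $\frac1N\sum_{n\le N}\psi(t_n)$ converges for every nilsequence $\psi$, and the averages \eqref{E:avg} along $(t_n)$ converge in every nilsystem for every $\ell$.
\end{corollary}

Indeed, the assertion on nilsequences follows from Lemma~\ref{L:span} with $k=2$. It gives pointwise convergence of the averages for continuous functions on a nilsystem, and the rest follows by approximation.

Such examples have to be sparse. For sequences of positive density the conjectured relation is exactly the right one.

\begin{bigthm}\label{T:B}
A function $L\colon\N\to\{0,1,2,\dots,\infty\}$ is the profile of a strictly increasing sequence of positive integers with positive lower density if and only if it satisfies \eqref{E:B}. The sequence can then be chosen so that, whenever $L(g)\ge1$, the averages $\frac1N\sum_{n\le N}T^{s_n^g}f$ converge almost everywhere, in every system and for every $f\in L^2(\mu)$.
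\end{bigthm}

This contains the pointwise theorem of \cite{FJLW} as well. Theorem~\ref{T:B} is much closer to that paper than Theorem~\ref{T:A}. The necessity of \eqref{E:B} is anticipated by remarks made there, and the sufficiency uses the phases $(n^b+n^{b\ell})\beta$ of \cite{FLW2,FJLW}.

\subsection{Further remarks}
Bri\"et and Green (\cite{BG}) found double correlation sequences that cannot be uniformly approximated by integral combinations of nilsequences. Alweiss (\cite{Al}, see also \cite{Gr}) found a set of nil-Bohr recurrence that is not a set of multiple recurrence. These examples suggested the use of structures of unbounded dimension. Ours are phases that are quadratic near the origin of a large torus. We show that they are captured by double correlations evaluated at $n^b$, but not by correlations of any given length evaluated at another power of $n$.

A second difficulty is that the good averages have to converge along a very sparse set. Cuny and Parreau (\cite{CP}) obtained single convergence along sets defined by restricted digit expansions. We use expansions of a similar kind in which the ranges of the digits depend on a real parameter, and we adapt the method of Walsh (\cite{W}) to get multiple convergence for almost every value of that parameter.

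We do not identify the limits in Theorem~\ref{T:A}. In particular, we say nothing about the variant of Conjecture~3 with prescribed limits, which Frantzikinakis and Kuca (\cite{FKu}) proved under a hypothesis of seminorm control.

\bigskip
\noindent{\bf Notation:} We put $e(t)=e^{2\pi it}$, $Tf=f\circ T$, $[N]=\{1,\dots,N\}$, and $\D=\{z\in\mathbb C\colon|z|\le1\}$. We write $\E_{n\le N}$ for the average over $[N]$, $\E_n$ for its limit, and $\E_{n\equiv j\,(d)}$ for the limiting average over the positive integers in a residue class. For a finitely supported measure $\lambda$ on $\Z$ we put $\lambda(F)=\sum_n\lambda(n)F(n)$. The facts we quote about nilsequences are collected in Section~\ref{SS:facts}.

\section{Correlation sequences}\label{S:prelim}

\subsection{A reduction}\label{SS:red}
Let $\cC_\ell$ be the set of sequences
\[
c(m)=\int f_0\cdot T^mf_1\cdots T^{\ell m}f_\ell\,d\mu\qquad(m\in\Z),
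\]
over all systems and all functions with $|f_i|\le1$. A \emph{polynomial product of size at most $K$} is an $L^2(\mu)$-valued sequence
\[
F(n)=T_{p_1(n)}f_1\cdots T_{p_K(n)}f_K,
\]
where $(T_v)_{v\in\Z^r}$ is a probability preserving action, the $p_i\in\Z[n]^r$ have degree at most $K$, and $|f_i|\le1$. A \emph{$(g,h)$-product} is one of the form $F(n)=T^{n^g}f_1\cdots T^{hn^g}f_h$. Its inner product with a function bounded by $1$ is $c(n^g)$ for some $c\in\cC_h$.

Given $L$, put $B=\{b\colon L(b)<\infty\}$ and $\ell_b=L(b)+1$ for $b\in B$. A sequence $(s_n)$ has profile $L$ provided that:
\begin{enumerate}
\item[(s1)] for each $b\in B$ there is $c\in\cC_{\ell_b}$ such that $\E_{n\le N}\,c(s_n^b)$ diverges;
\item[(s2)] $\E_{n\le N}F(s_n)$ converges in $L^2(\mu)$ for each $(g,h)$-product $F$ with $h\le L(g)$.
\end{enumerate}

In both constructions we obtain (s1) by changing a bias from time to time. Given sequences $\chi_b\colon\Z\to[-1,1]$ for $b\in B$, put
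\begin{equation}\label{E:W}
\cW=\{0\}\cup\{2^{-b}\chi_b\colon b\in B\}.
\end{equation}
This set is compact in the uniform norm. A \emph{schedule} is a sequence $(w_i)$ in $\cW$ that is constant on each interval $[r!,(r+1)!)$ and takes each value in $\cW$ on infinitely many of these intervals.

\subsection{Three lemmas}
Let $\Omega=\D^{\Z}$, with the shift $T$. For a probability measure $\kappa$ on $\Omega^{\ell+1}$ that is invariant under $T\times\dots\times T$, put
\begin{equation}\label{E:ckappa}
c_\kappa(m)=\int\omega_0(0)\,\omega_1(m)\cdots\omega_\ell(\ell m)\,d\kappa .
\end{equation}

\begin{lemma}\label{L:C}
\begin{enumerate}
\item[(i)] The set $\cC_\ell$ consists of the sequences $c_\kappa$. It is convex, compact for pointwise convergence, and contained in $\cC_{\ell+1}$. It is closed under conjugation, products, and substitutions $m\mapsto am+a'$ with $a,a'\in\Z$.
\item[(ii)] If $f_0,\dots,f_\ell\colon\Z\to\D$, then $\cC_\ell$ contains every limit point, as $N\to\infty$, of the sequences $m\mapsto\E_{x\le N}\prod_if_i(x+im)$. It contains $e(P(m))$ for every real polynomial $P$ of degree at most $\ell$.
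\item[(iii)] For each real quadratic form $Q$ on $\R^r$ there is a continuous $\Psi\colon\T^r\to\D$ such that $(\Psi(m\alpha))_m\in\cC_2$ for all $\alpha\in\T^r$, and
\[
|\Psi(y)-e(Q(y))|\le4\|y\|_1\qquad(y\in\R^r).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take for $\kappa$ the joint law of the sequences $(T^nf_i)_{n\in\Z}$. The map $\kappa\mapsto c_\kappa$ is continuous and affine. For products use product systems, and for substitutions use $T^a$ and the functions $T^{ia'}f_i$.

(ii) The first claim follows from rotations on $\Z/N\Z$ and compactness. The second follows from the first and the identity $k!\,m^k=\sum_{i=0}^k(-1)^{k-i}\binom ki(x+im)^k$.

(iii) Define $f$ on $\T^r$ by $f(x)=e(Q(x)/2)$ for $x\in[0,1)^r$, and put
\[
\Psi(y)=\int_{\T^r}f(x)\,\overline{f(x+y)}^{\,2}f(x+2y)\,dx .
\]
The integrand equals $e(Q(y))$ when $x$ and $x+2y$ both lie in $[0,1)^r$. This excludes a set of $x\in[0,1)^r$ of measure at most $2\|y\|_1$.
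\end{proof}

The next lemma extends an orthogonality result of \cite{FLW2}. We prove it in Section~\ref{SS:equi}.

\begin{lemma}\label{L:orth}
Let $g,h\in\N$ and $c\in\cC_h$. Suppose that $P\in\R[n]$ has an irrational coefficient in some degree $i$ with $g\nmid i$ or $i>gh$. Then $e(P(n))\,c(n^g)$ has mean zero on every residue class.
\end{lemma}

The last one is \cite[Lemma~3.5]{FHK} for bounded weights. Here $U^d$ denotes the Gowers norm.

\begin{lemma}\label{L:Gowers}
For each $K$ there are $d$ and $C$ such that
\[
\|\E_{n\le N}\,a(n)F(n)\|_2\le C\,\|a1_{[N]}\|_{U^d(\Z/dN\Z)}+o_{N\to\infty}(1),
\]
uniformly over all $a\colon\N\to\D$ and all polynomial products $F$ of size at most $K$.
\end{lemma}

If the $a(n)$ are independent random variables with mean zero, then only cubes with a repeated vertex contribute to the expectation of $\|a1_{[N]}\|_{U^d}^{2^d}$. Hence
\begin{equation}\label{E:random}
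\text{the expectation of }\ \|a1_{[N]}\|_{U^d(\Z/dN\Z)}^{2^d}\ \text{ is }\ O_d(1/N).
\end{equation}

\section{Sequences of positive density}
We prove Theorem~\ref{T:B} first, since its construction is a simple model for that of Theorem~\ref{T:A}.

\subsection{Necessity of \eqref{E:B}}
Suppose that $S=\{s_n\}$ has positive lower density and that $(s_n^m)$ is good for $k\ell$-convergence. Let $F$ be a $(km,\ell)$-product. We must show that $\E_{n\le N}F(s_n)$ converges. By \eqref{E:A} we may assume that $\ell\ge2$, and by ergodic decomposition that the system is ergodic.

Lemma~\ref{L:span} shows that $\E_n\psi(s_n^{km})$ exists for every basic $\ell$-step nilsequence $\psi$. So our averages converge in $\ell$-step nilsystems. The Host--Kra factor $\mathcal Z_\ell$ is an inverse limit of such systems (\cite{HK1}), so they converge whenever all the $f_i$ are $\mathcal Z_\ell$-measurable.

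Suppose instead that some $f_i$ is orthogonal to $\mathcal Z_\ell$. Then $f_i\otimes\bar f_i$ is orthogonal to the factor $\mathcal Z_{\ell-1}$ of almost every ergodic component of $\mu\times\mu$ (\cite[Section~4]{BHK}). That factor is characteristic for the iterates $p(n),\dots,\ell p(n)$, for any nonconstant integer polynomial $p$ (\cite[Theorem~A]{F1}). Thus
\[
\E_{n,n'\le N}|\langle F(n),F(n')\rangle|^2=\|\E_{n\le N}F(n)\otimes\overline{F(n)}\|_2^2\to0 .
\]
It follows that $\E_{n\le N}1_S(n)F(n)\to0$, and so $\E_{n\le N}F(s_n)\to0$.

\subsection{Definition of the sequence $(s_n)$}
Let $L$ satisfy \eqref{E:B}. Fix an irrational $\beta$, put $\chi_b(n)=\cos(2\pi\beta(n^b+n^{b\ell_b}))$, and take a schedule $(w_n)$. Put each $n\in\N$ in $S$ independently with probability $(1+w_n(n))/2$, and let $(s_n)$ enumerate $S$.

The errors $a(n)=1_S(n)-(1+w_n(n))/2$ almost surely have two properties:
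\begin{gather}
\E_{n\le N}\,a(n)F(n)\to0\quad\text{for every polynomial product }F,\label{E:a1}\\
\sup_{\theta\in\R}|\E_{n\le N}\,a(n)e(n^g\theta)|=O\big(\sqrt{(\log N)/N}\big)\quad\text{for every fixed }g.\label{E:a2}
\end{gather}
The first holds along square values of $N$ by Lemma~\ref{L:Gowers} and \eqref{E:random}, hence along all $N$. The second follows from Hoeffding's inequality on a net of mesh $N^{-g-1}$ and the Borel--Cantelli lemma. We fix such a set $S$.

\subsection{The sequence $(s_n)$ satisfies (s1) and (s2)}
Let $F$ be a $(g,h)$-product with $h\le L(g)$, and let $b\in B$. Then $g\nmid b$ or $gh<b\ell_b$, since otherwise \eqref{E:B} gives $L(b)\ge\ell_b$. The averages of $\chi_b(n)F(n)$ converge in norm, by Walsh's theorem for commuting transformations (\cite{W}) applied on $X\times\T$. Their limit is zero by Lemma~\ref{L:orth}. So $\E_{n\le N}w(n)F(n)\to0$ uniformly in $w\in\cW$. All but $o(N)$ elements of $[N]$ lie in two intervals of the schedule, and hence
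\begin{equation}\label{E:bias}
\E_{n\le N}\,w_n(n)F(n)\to0 .
\end{equation}
By Weyl's theorem this also holds for $F=1$, so $S$ has density $1/2$. Since $\E_nF(n)$ exists, \eqref{E:a1} and \eqref{E:bias} give (s2).

By Weyl's theorem and \eqref{E:a1}, the average $\E_{n\le N}1_S(n)\chi_b(n)$ tends to $0$ along the right endpoints of the intervals where the schedule is $0$. It tends to $2^{-b-2}$ along the right endpoints of those where the schedule is $2^{-b}\chi_b$. This gives (s1).

Finally, let $L(g)\ge1$ and $F(n)=T^{n^g}f$ with $|f|\le1$. The averages of $F(n)$ and of $\chi_b(n)F(n)$ converge almost everywhere, by the polynomial pointwise ergodic theorem for commuting transformations (\cite{Bo,MT}). So \eqref{E:bias} holds almost everywhere. By \eqref{E:a2} and the spectral theorem, $\sum_i\|\E_{n\le i^2}a(n)F(n)\|_2^2<\infty$, so \eqref{E:a1} also holds almost everywhere. This proves pointwise convergence for bounded $f$. Bourgain's maximal inequality along $(n^g)$ (\cite{Bo}) extends it to $L^2(\mu)$, and Theorem~\ref{T:B} is proved.

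\section{General sequences}\label{S:general}
We now prove Theorem~\ref{T:A}. Fix $L$ satisfying \eqref{E:A}. We may assume that $B\ne\emptyset$, since otherwise $s_n=n$ works.

\subsection{The building block}
We call $(g,h)$ \emph{compatible} with $(b,\ell)$ if at least one of the following holds:
\begin{enumerate}
\item[(c1)] $g\nmid b$ or $gh<b\ell$;
\item[(c2)] $\ell\ge2$, and $b=gk$ for an integer $k\ge2$.
\end{enumerate}
If $h\le L(g)$ and $b\in B$, then $(g,h)$ is compatible with $(b,\ell_b)$. To see this we may assume that $b=gk$. If $k=1$, then $h<\ell_b$. If $\ell_b=1$, then $h<k$ by \eqref{E:A}. In both cases (c1) holds, and in the remaining case (c2) holds. This is our only use of \eqref{E:A}.

The following finite statement is proved in Section~\ref{S:block}.

\begin{proposition}\label{P:block}
Let $b,\ell,M,q\in\N$ and $0<\e<1$. There are a periodic sequence $c\in\cC_\ell$ and a finitely supported probability measure $\sigma$ on $q\N$ such that:
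\begin{enumerate}
\item[(b1)] $|c(m)-1|<\e$ for $|m|\le M^b$;
\item[(b2)] $|c((a+xd)^b)|>1-\e$ for $a,x\in[M]$ and $d\in\supp\sigma$;
\item[(b3)] if $a,x,g,h\in[M]$, the pair $(g,h)$ is compatible with $(b,\ell)$, and $c'\in\cC_h$, then
\[
\Big|\int\overline{c((a+xd)^b)}\;c'((a+xd)^g)\,d\sigma(d)\Big|<\e .
\]
\end{enumerate}
\end{proposition}

\subsection{Construction of the measures $\mu_j$}
Let $(b_j)$ be a sequence in $B$ that visits each element of $B$ infinitely often. For $t\in[0,1)$ put
\[
H_j(t)=j\,2^{j\lfloor j!\,t\rfloor},\qquad H_j^*=j\,2^{j\cdot j!}.
\]
Start with $q_1=1$ and $A_0=0$. Given $q_j$ and $A_{j-1}$, put $M_j=A_{j-1}+H_j^*q_j$. Let $c_j$ and $\sigma_j$ be given by Proposition~\ref{P:block} for
\[
(b,\ell,M,q,\e)=(b_j,\ \ell_{b_j},\ M_j,\ q_j,\ 2^{-j-1}).
\]
Put $A_j=M_j+H_j^*\max\supp\sigma_j$, and let $q_{j+1}>A_j$ be a common multiple of $q_j$ and the period of $c_j$.

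Let $\omega=(t,d_1,d_2,\dots)$ have independent coordinates, with $t$ uniform in $[0,1)$ and $d_i$ of law $\sigma_i$. Given $\omega$, let $\mu_{j,\omega}$ be the law of
\begin{equation}\label{E:digits}
n=\sum_{i\le j}(z_iq_i+x_id_i),
\end{equation}
where the $z_i$ and $x_i$ are independent and uniform in $[H_i(t)]$. Then $\mu_j=\int\mu_{j,\omega}\,d\omega$ is a probability measure on $[A_j]$. We shall also translate it by elements of
\[
Y_j=\{zq_i\colon i>j,\ 0\le z\le i\}.
\]

Call a sequence in a Hilbert space \emph{admissible} if it is a finite sum of images of polynomial products under bounded linear maps. Passing to a product system shows that this class is closed under multiplication by $c(n^b)$, for any $c\in\cC_\ell$ and $b\in\N$.

\begin{proposition}\label{P:mean}
For each admissible $F$ there is a vector $\M F$ such that
\[
\lim_{j\to\infty}\ \sup_{y\in Y_j}\|(\mu_j*\delta_y)(F)-\M F\|=0 .
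\]
\end{proposition}

\begin{proof}
We may assume that $F$ is a polynomial product, of size at most $K$ say. Let $\osc_j(\omega)$ be the diameter of
\[
\{(\mu_{j',\omega}*\delta_y)(F)\colon j'\ge j,\ y\in Y_{j'}\}.
\]
It is non-increasing in $j$. By dominated convergence, it suffices to show that it tends to zero almost surely. Fix $d_1,d_2,\dots$ and $\e>0$, and write $t$ in place of $\omega$. We show that
\[
E=\{t\colon\osc_j(t)>2\e\text{ for all }j\}
\]
has measure zero.

Take $C$ and $\eta$ from Lemma~\ref{L:Walsh} for $K$ and $\e$, and fix an integer $J>C/\e$. Let $i_0$ be any integer with $4\cdot2^{-i_0}\le\eta$. Suppose that $t_1<\dots<t_J$ in $E$ have the same value of $\lfloor i_0!\,t\rfloor$ and distinct values of $\lfloor(i_0+1)!\,t\rfloor$. Then
\begin{equation}\label{E:sep}
H_i(t_r)=H_i(t_{r+1})\quad(i\le i_0),\qquad H_i(t_r)\le2^{-i}H_i(t_{r+1})\quad(i>i_0).
\end{equation}
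For $r=1,\dots,J$ in turn, choose two measures of the form $\mu_{j,t_r}*\delta_y$, with $y\in Y_j$, whose values on $F$ are more than $2\e$ apart. We take both indices $j$ larger than $i_0$, and larger than every $i$ for which $q_i$ or $d_i$ occurred in an earlier choice. By \eqref{E:sep}, these measures are $\nu*\lambda_r$ and $\nu*\lambda_r'$, where $\nu=\mu_{i_0,t_1}$, and $\lambda_r,\lambda_r'$ are obtained by omitting the terms $i\le i_0$ from \eqref{E:digits}.

Each point in the support of $\lambda_r$ or $\lambda_r'$ is a sum $\sum_{i>i_0}(z_iq_i+x_id_i)$ with $0\le z_i,x_i\le H_i(t_r)$. In any later measure, all the digits involved are independent and uniform on intervals of length at least $2^iH_i(t_r)$. So translation by this point changes a later measure by at most $\sum_{i>i_0}4\cdot2^{-i}\le\eta$ in $\ell^1$.

Thus the pairs $(\lambda_r,\lambda_r')$ form an $\eta$-chain in the sense of Section~\ref{SS:Walsh}. Apply Lemma~\ref{L:Walsh} to $F(n_0+\cdot)$ and average over $n_0$ with respect to $\nu$. We get $2\e J<C+\e J$, a contradiction.

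Therefore, in each interval $[r/i_0!,(r+1)/i_0!)$, the set $E$ meets fewer than $J$ of the $i_0+1$ equal subintervals. Its measure is at most $J/(i_0+1)$, and $i_0$ can be arbitrarily large.
\end{proof}

For $b\in B$ put
\[
C_b(m)=\prod_{j\colon b_j=b}c_j(m),\qquad\phi_b(n)=C_b(n^b).
\]
The product converges by (b1), and $C_b\in\cC_{\ell_b}$ by Lemma~\ref{L:C}.

\begin{lemma}\label{L:signal}
We have $\M|\phi_b|^2\ge1/4$. If $F$ is a $(g,h)$-product and $(g,h)$ is compatible with $(b,\ell_b)$, then $\M(\bar\phi_bF)=\M(\phi_bF)=0$.
\end{lemma}

\begin{proof}
Let $n$ be as in \eqref{E:digits}, and consider the indices $i$ with $b_i=b$. If $i>j$, then $n\le M_i$, so $|c_i(n^b)-1|<2^{-i-1}$. If $i\le j$, then
\[
n\equiv a_i+x_id_i\pmod{q_{i+1}},\quad\text{where}\quad a_i=z_iq_i+\sum_{i'<i}(z_{i'}q_{i'}+x_{i'}d_{i'}).
\]
Since $a_i,x_i\in[M_i]$, periodicity and (b2) give $|c_i(n^b)|>1-2^{-i-1}$. Thus $|\phi_b|\ge1/2$ on the support of $\mu_j$, which proves the first claim.

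Next let $c'\in\cC_h$, and take $j\ge\max(g,h)$ with $b_j=b$. Condition on all the variables except $d_j$, so that $n=a_j+x_jd_j$ with $d_j$ of law $\sigma_j$. The factors $c_i(n^b)$ with $i<j$ do not depend on $d_j$, because $q_j\mid d_j$. The product of those with $i>j$ is within $2^{-j-1}$ of $1$. So (b3) gives
\[
\Big|\int\overline{\phi_b(n)}\,c'(n^g)\,d\mu_j(n)\Big|\le2^{-j}.
\]
As $j$ can be arbitrarily large, $\M(\bar\phi_bF)$ is orthogonal to every bounded function, and hence is zero. For $\M(\phi_bF)$, apply this to $\bar F$.
\end{proof}

Let $\chi_b$ be the real or the imaginary part of $\phi_b$, chosen so that $\M\chi_b^2\ge1/8$, and define $\cW$ by \eqref{E:W}. Lemma~\ref{L:signal} gives, for all $w\in\cW$,
\begin{equation}\label{E:invisible}
\M w=0,\qquad\M(wF)=0\quad\text{for every $(g,h)$-product $F$ with }h\le L(g).
\end{equation}
For the first equality, regard the constant $1$ as a $(b+1,1)$-product.

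\subsection{Definition of the sequence $(s_n)$}
For each $j$ there is $I_j$ with the following property. If $i\ge I_j$ and $\pi_1,\dots,\pi_i$ are probability measures on $[A_j]$, then there are $\xi_1,\dots,\xi_i\in[A_j]$ with
\begin{equation}\label{E:sample}
\Big\|\E_{z\le i}F(zq_i+\xi_z)-\E_{z\le i}\sum_\xi\pi_z(\xi)F(zq_i+\xi)\Big\|_2\le\frac1j
\end{equation}
for all polynomial products $F$ of size at most $j$. Indeed, choose the $\xi_z$ independently with laws $\pi_z$. For each of the $A_j$ values of $\xi$, apply Lemma~\ref{L:Gowers} and \eqref{E:random} to the weight $z\mapsto1_{\xi_z=\xi}-\pi_z(\xi)$ and the polynomial product $z\mapsto F(zq_i+\xi)$.

We may assume that $j<I_j<I_{j+1}$. Fix a schedule $(w_i)$. For $I_j\le i<I_{j+1}$, use \eqref{E:sample} with
\[
\pi_z(\xi)=\frac{(1+w_i(zq_i+\xi))\,\mu_j(\xi)}{(\mu_j*\delta_{zq_i})(1+w_i)},
\]
and put $S_i=\{zq_i+\xi_z\colon z\in[i]\}$. Since $\xi_z\le A_{i-1}<q_i$, this set has $i$ elements, and it lies in $(q_i,q_{i+1})$. The sequence $(s_n)$ is the increasing enumeration of $\bigcup_{i\ge I_1}S_i$.

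\subsection{The sequence $(s_n)$ satisfies (s1) and (s2)}
Let $F$ be admissible. Since $\cW$ is compact, the convergence in Proposition~\ref{P:mean} for $(1+w)F$ and for $1+w$ is uniform in $w\in\cW$. As $\M w=0$, it follows from \eqref{E:sample} that
\begin{equation}\label{E:blockavg}
\frac1i\sum_{n\in S_i}F(n)=\M F+\M(w_iF)+o_{i\to\infty}(1).
\end{equation}
The size of $S_i$ is negligible compared with the total size of the preceding sets, so incomplete sets $S_i$ do not affect the averages along $(s_n)$.

If $F$ is a $(g,h)$-product with $h\le L(g)$, then \eqref{E:invisible} and \eqref{E:blockavg} give $\E_{n\le N}F(s_n)\to\M F$. This is (s2).

Now take $F=\chi_b$. The sets $S_i$ with $r!\le i<(r+1)!$ make up a proportion $1-o(1)$ of $\bigcup_{i<(r+1)!}S_i$. By \eqref{E:blockavg}, both $0$ and $2^{-b}\M\chi_b^2>0$ are limit points of $\E_{n\le N}\chi_b(s_n)$. So $\E_{n\le N}C_b(s_n^b)$ diverges, which is (s1). This proves Theorem~\ref{T:A}, given Proposition~\ref{P:block}.

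\section{Construction of the building block}\label{S:block}
Call $\alpha\in\T^r$ \emph{generic} if $1,\alpha_1,\dots,\alpha_r$ are rationally independent. By Weyl's theorem the sequence
\[
\bv_k(u)=(u\alpha,u^2\alpha,\dots,u^k\alpha)
\]
is then equidistributed in $(\T^r)^k$ along every residue class. Let $\cA_{K,k}(\T^r)$ be the set of continuous functions $\Phi$ on $\T^r$ such that
\[
(\Phi(u^k\gamma))_{u\in\Z}\in\cC_K\quad\text{for every }\gamma\in\T^r .
\]
This set is convex, and it is closed under uniform limits and under $\Phi\mapsto\Phi(a\,\cdot)$ for $a\in\Z$. We first show that a correlation evaluated at $n^g$ sees the point $n^{gk}\alpha$ only through such a function. We then show that for $k\ge2$ these functions cannot imitate all quadratic phases near the origin. By Lemma~\ref{L:C}(iii), they can when $k=1$ and $K\ge2$.

\subsection{Conditioning on a polynomial orbit}

\begin{lemma}\label{L:transfer}
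Let $c\in\cC_K$, and let $p\in\Z[z]$ have degree $g\ge1$ and positive leading coefficient. Let $b=gk$, and let $\alpha\in\T^r$ be generic. There is a continuous function $\Theta$ on $(\T^r)^b$ such that
\begin{equation}\label{E:transfer}
\E_z\,c(p(z))\,W(\bv_b(z))=\int\Theta\,W
\end{equation}
for all Riemann integrable $W$, and $y\mapsto\Theta(0,\dots,0,y)$ belongs to $\cA_{K,k}(\T^r)$.
\end{lemma}

\begin{proof}
After an affine substitution in $c$, we may assume that $p(0)=0$ and that the coefficients of $p$ have no common factor. By (N1) and Lemma~\ref{L:cont} in the Appendix, for each residue class $j$ modulo $d$ there is a continuous $\Theta_{j,d}$ on $(\T^r)^k$ with
\[
\E_{u\equiv j\,(d)}\,c(u)\,W(\bv_k(u))=\int\Theta_{j,d}\,W
\]
for all continuous $W$.

\emph{Step 1: $y\mapsto\Theta_{j,d}(0,\dots,0,y)$ belongs to $\cA_{K,k}(\T^r)$.}
There is a unipotent affine map $S$ of $(\T^r)^k$ with $\bv_k(u)=S^u0$. If $d\mid R$, then a change of variables gives
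\[
\E_{u\equiv j\,(d)}\,c(u+Rn)\,W(\bv_k(u))=\int\Theta_{j,d}(S^{Rn}x)\,W(x)\,dx\qquad(n\in\Z).
\]
If $W\ge0$ and $\int W=1$, the left side is in $\cC_K$ as a function of $n$, by Lemma~\ref{L:C}(i). Letting $W$ concentrate at $0$ shows that $(\Theta_{j,d}(\bv_k(Rn)))_n\in\cC_K$. Given $\gamma\in\T^r$, let $R$ run through multiples of $d$ with $\bv_k(R)\to(0,\dots,0,\gamma)$. Then $\bv_k(Rn)\to(0,\dots,0,n^k\gamma)$ for each $n$, and the claim follows.

\emph{Step 2: passing from $u$ to $p(z)$.}
We claim that the functions $\E_{j\le d}\Theta_{p(j),d}$ converge uniformly as $d$ runs through the factorials, and that their limit $\Theta'$ satisfies
\begin{equation}\label{E:step2}
\E_z\,c(p(z))\,W(\bv_k(p(z)))=\int\Theta'\,W
\end{equation}
for all continuous $W$. Suppose first that $c$ is replaced by a basic nilsequence $\psi$. The sequences $\psi(u)W(S^u0)$ all come from one orbit in one nilsystem. So Lemma~\ref{L:subst}(ii) shows that these functions are eventually independent of $d$ and satisfy \eqref{E:step2}. The claim for $c$ follows from (N1) and the uniform bound in Lemma~\ref{L:cont}. By Step~1, $y\mapsto\Theta'(0,\dots,0,y)$ belongs to $\cA_{K,k}(\T^r)$.

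\emph{Step 3: the remaining frequencies.}
The coefficients of $p,p^2,\dots,p^k$ define a surjective homomorphism $\Pi\colon(\T^r)^b\to(\T^r)^k$ with $\Pi\bv_b(z)=\bv_k(p(z))$. Put $\Theta=\Theta'\circ\Pi$. If $a$ is the leading coefficient of $p$, then $\Pi(0,\dots,0,y)=(0,\dots,0,a^ky)$. This gives the last assertion of the lemma.

By equidistribution, it suffices to check \eqref{E:transfer} for a character $W$. Then
\[
W(\bv_b(z))=e\Big(\sum_{i\le r}\alpha_iP_i(z)\Big),\qquad P_i\in z\Z[z],\quad\deg P_i\le b.
\]
Note that $\Q[p]\cap\Z[z]=\Z[p]$, because $p$ is nonconstant modulo every prime. So if all the $P_i$ lie in $\Q[p]$, then $W$ factors through $\Pi$, and \eqref{E:step2} applies.

Otherwise $W$ does not factor through $\Pi$, and the right side of \eqref{E:transfer} is zero. Since $\alpha$ is generic, $\sum_i\alpha_iP_i\notin\R[p]+\Q[z]$ in this case. So the left side is zero as well, by Lemma~\ref{L:subst}(i) and (N1).
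\end{proof}

\subsection{Quadratic phases in high dimension}

\begin{lemma}\label{L:phase}
Let $K,\Lambda\in\N$ and $0<\e,\eta<1/2$. There are $r\in\N$, a quadratic form $Q$ on $\R^r$, and a finitely supported probability measure $\rho$ on $\{y\in\R^r\colon\|y\|_1<\eta\}$ such that
\[
\Big|\int e(-\lambda Q(y))\,\Phi(y)\,d\rho(y)\Big|<\e
\]
for all $\lambda\in[\Lambda]$, all $k\ge2$, and all $\Phi\in\cA_{K,k}(\T^r)$.
\end{lemma}

\begin{proof}
We use the notation \eqref{E:ckappa}. Let $\cJ$ be the set of sequences $(\kappa_i)_{i\in\N}$ of invariant probability measures on $\Omega^{K+1}$ such that each of the $K+1$ marginals of $\kappa_i$ is independent of $i$. It is a compact metrizable space.

\emph{Step 1: if $k\ge2$, $\Phi\in\cA_{K,k}(\T^r)$ and $\gamma_1,\dots,\gamma_p\in\T^r$, then some $(\kappa_i)\in\cJ$ satisfies}
\begin{equation}\label{E:joint}
c_{\kappa_i}(m)=\Phi(m\gamma_i)\qquad(i\le p,\ m\in\Z).
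\end{equation}
For a large integer $U$ put $u_i=U^{(k+1)^i}$. The numbers $1$ and $u_i^j$, with $i\in[p]$ and $j\in[k]$, are distinct powers of $U$. Testing on characters shows that the image of Haar measure under $\gamma\mapsto(\gamma,(u_i^j\gamma)_{i,j})$ tends to Haar measure as $U\to\infty$. Since $k-1\in[k]$, we can choose $\gamma=\gamma(U)$ so that $ku_i^{k-1}\gamma\to\gamma_i$ for all $i\le p$, while all the other coordinates tend to $0$. Then
\[
(u_i+m)^k\gamma\to m\gamma_i\qquad(i\le p,\ m\in\Z).
\]
Write $\Phi(u^k\gamma)=c_\kappa(u)$, with $\kappa=\kappa(U)$. Let $\kappa_i(U)$ be the image of $\kappa$ under $\mathrm{Id}\times T^{u_i}\times\dots\times T^{Ku_i}$. It has the same marginals as $\kappa$, and its correlation sequence is $c_\kappa(u_i+m)$. Any limit point in $\cJ$ of $(\kappa_i(U))_i$ satisfies \eqref{E:joint}.

\emph{Step 2: test functions on $\cJ$.}
For each $i\in\N$, identify $\{y\in\R^i\colon\|y\|_1<\eta\}$ with its image in $\T^i$. Choose a smooth probability density $w_i$ with compact support in this set, and a generic $\gamma_i\in\T^i$. Put
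\[
w_{i,\lambda}(y)=w_i(y)\,e(-\lambda R_i|y|^2),
\]
where $|y|$ is the Euclidean norm. By van der Corput's second derivative test, the integral of $w_{i,\lambda}$ over any line in $\R^i$ is $O_{w_i}(R_i^{-1/2})$ for $\lambda\ge1$. So we can take $R_i$ large enough that
\begin{equation}\label{E:chirp}
\Big|\int w_{i,\lambda}\,\Theta\Big|\le\frac{\|\Theta\|_\infty}{i}
\end{equation}
for all $\lambda\ge1$ and all continuous $\Theta$ on $\T^i$ that are invariant under the translations in some direction of $\R^i$. For $N$ large in terms of $i$, define a continuous function $G_{i,N}\colon\cJ\to[0,1]$ by
\[
G_{i,N}\big((\kappa_j)_j\big)=\max_{\lambda\in[\Lambda]}\frac{\big|\sum_{m\le N}w_{i,\lambda}(m\gamma_i)\,c_{\kappa_i}(m)\big|}{\sum_{m\le N}w_i(m\gamma_i)} .
\]
We claim that at every point of $\cJ$,
\begin{equation}\label{E:G}
\lim_{i\to\infty}\ \limsup_{N\to\infty}\ G_{i,N}=0 .
\end{equation}

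Fix $(\kappa_i)\in\cJ$ and $\theta>0$. For $j\in[K]$, apply (N2), with error $\theta$, to the function $\omega\mapsto\omega(0)$ and the common $j$-th marginal. Call the structured part $f_j^{\rm nil}$. There is $D$ such that, for each $j$ and all $\omega$ outside a set of measure $\theta$, the sequence $(f_j^{\rm nil}(T^m\omega))_m$ is a basic nilsequence of dimension at most $D$. The point is that $D$ does not depend on $i$. Expanding \eqref{E:ckappa}, we get
\[
c_{\kappa_i}(m)=\int_E\omega_0(0)\prod_{j=1}^Kf_j^{\rm nil}(T^{jm}\omega_j)\,d\kappa_i+\zeta_i(m)+O_K(\theta)
\]
uniformly in $m\in\N$. Here $\zeta_i$ is a null sequence, and on the set $E$ the integrand is a basic nilsequence of dimension at most $KD$, bounded by $2^K$.

Fix $i>KD$. The weight $w_i$ is bounded, so $\zeta_i$ contributes nothing to $G_{i,N}$ as $N\to\infty$. The last term contributes $O_K(\theta)$. By Lemma~\ref{L:cont}, \eqref{E:chirp} and dominated convergence, the integral contributes at most $2^K/i$ in the limit. This proves \eqref{E:G}.

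\emph{Step 3: conclusion.}
By Lemma~\ref{L:minimax}, some finite convex combination $\sum\theta_{i,N}G_{i,N}$ is less than $\e$ on all of $\cJ$. Suppose that it involves only indices $i\le p$. Put
\[
\R^r=\R^1\oplus\dots\oplus\R^p,\qquad Q(y_1,\dots,y_p)=\sum_{i\le p}R_i|y_i|^2,\qquad\rho=\sum\theta_{i,N}\,\rho_{i,N}.
\]
Here $\rho_{i,N}$ is the probability measure on the $i$-th summand that is proportional to $\sum_{m\le N}w_i(m\gamma_i)\delta_{m\gamma_i}$. Regard each $\gamma_i$ as an element of $\T^r$. Given $\Phi$, take the point of $\cJ$ provided by Step~1. At that point $G_{i,N}$ bounds $|\int e(-\lambda Q)\Phi\,d\rho_{i,N}|$ for all $\lambda\in[\Lambda]$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{P:block}}
Put $K=\max(M,b\ell)$. If $\ell\ge2$, take $r,Q,\rho$ from Lemma~\ref{L:phase}, with $\Lambda=(Mq)^{2b}$, with $\eta=\e/(80(Mq)^b)$, and with $\e/10$ in place of $\e$. Then take $\Psi$ from Lemma~\ref{L:C}(iii). If $\ell=1$, take $r=1$, $Q=0$, $\rho=\delta_0$ and $\Psi=1$. In both cases
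\[
|\Psi(v^by)-e(v^{2b}Q(y))|\le\e/20\qquad(v\in[Mq],\ y\in\supp\rho).
\]
For all $\alpha\in\T^r$ and $\beta\in\T$, the sequence
\begin{equation}\label{E:c}
c(m)=e(\beta(m+m^\ell))\,\Psi(m\alpha)
\end{equation}
belongs to $\cC_\ell$. Choose $(\alpha,\beta)\in\T^{r+1}$ generic, and so close to $0$ that (b1) holds and $\|\Psi(\cdot+a^b\alpha)-\Psi\|_\infty<\e/40$ for all $a\in[M]$.

For $y\in\supp\rho$, let $Z_{\delta,N}(y)$ be the set of $z\in[N]$ for which $\bv_b(z)$ is within $\delta$ of $(0,\dots,0,y)$. For such $z$, and for $a\in[M]$ and $v\in[Mq]$, we have
\[
(a+vz)^b\alpha=a^b\alpha+v^by+O_{b,M,q}(\delta).
\]
So for all sufficiently small $\delta$,
\begin{equation}\label{E:local}
|\Psi((a+vz)^b\alpha)-e(v^{2b}Q(y))|<\e/10 .
\end{equation}
We consider only such $\delta$, and only $N$ so large that the sets $Z_{\delta,N}(y)$ are nonempty. Let $\sigma_{\delta,N}$ be the law of $qz$, where $y$ has law $\rho$ and $z$ is uniform in $Z_{\delta,N}(y)$. By \eqref{E:local} with $v=xq$, every $\sigma_{\delta,N}$ satisfies (b2).

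Fix $a,x,g,h,c'$ as in (b3), and write $v=xq$ and $n=a+vz$. Let $I_{\delta,N}$ be the integral in (b3) for $\sigma=\sigma_{\delta,N}$. By \eqref{E:local}, it is within $\e/10$ of
\begin{equation}\label{E:I}
\int e(-v^{2b}Q(y))\,\Phi_{\delta,N}(y)\,d\rho(y),
\end{equation}
where $\Phi_{\delta,N}(y)$ is the average of $e(-\beta(n^b+n^{b\ell}))\,c'(n^g)$ over $z\in Z_{\delta,N}(y)$.

Suppose that (c1) holds. For each character $W$ of $(\T^r)^b$ we can write
\[
e(-\beta(n^b+n^{b\ell}))\,W(\bv_b(z))=e(P(n)),
\]
and the coefficients of $n^b$ and $n^{b\ell}$ in $P$ are irrational. By Lemma~\ref{L:orth}, the product of this sequence with $c'(n^g)$ has mean zero in $z$. By approximation the same holds for every Riemann integrable $W$. So $\Phi_{\delta,N}(y)\to0$ as $N\to\infty$.

Suppose that (c2) holds, with $b=gk$. Apply Lemma~\ref{L:transfer} to $p(z)=(a+vz)^g$ and to the sequence $e(-\beta(u^k+u^{k\ell}))\,c'(u)$, which lies in $\cC_K$. It gives
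\[
\lim_{\delta\to0}\lim_{N\to\infty}\Phi_{\delta,N}(y)=\Phi(y)
\]
for some $\Phi\in\cA_{K,k}(\T^r)$. Since $k\ge2$ and $v^{2b}\le\Lambda$, Lemma~\ref{L:phase} shows that the corresponding limit of \eqref{E:I} has modulus less than $\e/10$.

In both cases $\limsup_{\delta\to0}\limsup_{N\to\infty}|I_{\delta,N}|\le\e/5$. The tuples $(a,x,g,h,c')$ in (b3) form a compact metrizable space, on which the functions $|I_{\delta,N}|$ are continuous. Lemma~\ref{L:minimax}, applied along a sequence $\delta\to0$, gives a finite convex combination $\sigma$ of the measures $\sigma_{\delta,N}$ for which (b3) holds with $\e/2$ in place of $\e$. It still satisfies (b2).

Conditions (b1), (b2) and (b3) now involve only finitely many values of $c$. So they remain true if we replace $(\alpha,\beta)$ in \eqref{E:c} by a sufficiently close rational point. This makes $c$ periodic and completes the proof.\qed

\section{Appendix}

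\subsection{Facts about nilsequences}\label{SS:facts}
A \emph{basic $\ell$-step nilsequence} is a sequence $\psi(u)=f(\tau^ux)$, where $G/\Gamma$ is an $\ell$-step nilmanifold, $f\in C(G/\Gamma)$, $\tau\in G$ and $x\in G/\Gamma$. One can always take $G$ connected and simply connected (\cite{L2}). We say that $\psi$ has \emph{dimension at most $D$} if this can be done with $\dim G\le D$. There are only countably many such nilmanifolds up to isomorphism. So these sequences form an analytic, hence universally measurable, subset of $\mathbb C^\N$. A \emph{nilsequence} is a uniform limit of basic nilsequences, and a bounded sequence $\zeta$ is \emph{null} if $\E_u|\zeta(u)|=0$.

We use the following results.

\begin{enumerate}
\item[(N1)] For every $c\in\cC_K$ there is a nilsequence $\psi$ such that $\E_z|c(p(z))-\psi(p(z))|=0$ for every nonconstant $p\in\Z[z]$ with positive leading coefficient. This is \cite[Theorem~1.1]{Le}, which builds on \cite{BHK,L3}.

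\item[(N2)] In any system, ergodic or not, let $|f|\le1$, $K\in\N$ and $\theta>0$. Then $f=f^{\rm nil}+f^{\rm unif}+f^{\rm err}$, with all three terms bounded by $2$, where $(f^{\rm nil}(T^mx))_{m\in\N}$ is a basic nilsequence for almost every $x$, the Host--Kra seminorm of order $K+1$ of $f^{\rm unif}$ is zero, and $\|f^{\rm err}\|_1\le\theta$ (\cite{HK1}, \cite[Proposition~3.1]{CFH}; see \cite[Section~2.5]{F3}). This seminorm is unchanged by lifting to an extension. A correlation $\int\prod_{j=0}^KT^{jm}f_j\,d\mu$ is null if the seminorm vanishes for one of the $f_j$ (\cite[Section~4]{BHK} and ergodic decomposition).

\item[(N3)] For a polynomial orbit in $G/\Gamma$ there are $d\in\N$ and a closed connected subgroup $H\le G$ such that, along each residue class modulo $d$, the orbit is equidistributed in a closed $H$-orbit with respect to its $H$-invariant measure (\cite{L2}).

\item[(N4)] Let $G/\Gamma$ be connected, and let $G_0$ be the identity component of $G$. A polynomial orbit is equidistributed in $G/\Gamma$ if and only if its image is equidistributed in $G/([G_0,G_0]\Gamma)$ (\cite{L2}). On this quotient every nilrotation is conjugate to a unipotent affine map of a torus (\cite{FKr}).
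\end{enumerate}

\subsection{Equidistribution lemmas}\label{SS:equi}

\begin{lemma}\label{L:cont}
Let $\psi$ be a nilsequence, and let $\bv$ be an equidistributed polynomial sequence in $\T^r$. There is a unique continuous $\Theta$ on $\T^r$ such that
\[
\E_u\,\psi(u)\,W(\bv(u))=\int\Theta\,W
\]
for all continuous $W$, and $\|\Theta\|_\infty\le\|\psi\|_\infty$. If $\psi$ is basic of dimension at most $r-1$, then $\Theta$ is invariant under the translations in some direction of $\R^r$.
\end{lemma}

\begin{proof}
The mean exists by (N3), and it is bounded by $\|\psi\|_\infty\int|W|$. So it is represented by some $\Theta\in L^\infty(\T^r)$ with the stated bound. It suffices to prove continuity when $\psi(u)=f(\tau^ux)$ is basic.

Apply (N3) to $(\tau^ux,\bv(u))$. The limit distribution of this sequence is invariant under a closed connected subgroup $H\le G\times\R^r$, and it is carried by finitely many $H$-orbits. The projection of $H$ to $\R^r$ is a subspace. Since $\bv$ is equidistributed, it is all of $\R^r$, so the projection is an open map. For $(h,y)\in H$, invariance gives
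\[
\|\Theta(\cdot+y)-\Theta\|_{L^\infty}\le\|f\circ h-f\|_\infty .
\]
The left side therefore tends to $0$ as $y\to0$, and so $\Theta$ has a continuous version. Finally, if $\dim G<r\le\dim H$, then $H\cap(\{1\}\times\R^r)$ has positive dimension and contains a line. The same inequality shows that $\Theta$ is invariant along it.
\end{proof}

\begin{lemma}\label{L:subst}
Let $\psi(u)=f(\tau^ux)$ be a basic nilsequence, and let $p\in\Z[z]$ be nonconstant.
\begin{enumerate}
\item[(i)] If $P\in\R[z]$ and $P\notin\R[p]+\Q[z]$, then $\E_z\,e(P(z))\,\psi(p(z))=0$.
\item[(ii)] There is $d_0$, independent of $f$, such that for every multiple $d$ of $d_0$,
\[
\E_z\,\psi(p(z))=\E_{j\le d}\,\E_{u\equiv p(j)\,(d)}\,\psi(u).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d_0$ be the number of connected components of the orbit closure of $x$, and let $d_0\mid d$. Fix $j$, put $x'=\tau^{p(j)}x$, and write $p(dz+j)=p(j)+d\,p_1(z)$ with $p_1\in\Z[z]$. The sequence $(\tau^{du}x')_u$ is equidistributed in a connected subnilmanifold $Y$.

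On the torus factor of $Y$ given by (N4), a nontrivial character takes the values $e(P_0(u))$ along this sequence, where the polynomial $P_0$ has an irrational nonconstant coefficient. The same is then true of $P_0\circ p_1$. By Weyl's theorem and (N4), the sequence $(\tau^{dp_1(z)}x')_z$ is equidistributed in $Y$. This proves (ii).

Under the hypothesis of (i), $P_0(p_1(z))+mP(dz+j)$ has an irrational nonconstant coefficient for every real polynomial $P_0$ and every integer $m\ne0$. So $(\tau^{dp_1(z)}x',P(dz+j))$ is equidistributed in $Y\times\T$, which proves (i).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:orth}]
Write the residue class as $n=a+vz$, and put $p(z)=(a+vz)^g$. If $P$ has an irrational coefficient in a degree not divisible by $g$, then $P(a+vz)\notin\R[p]+\Q[z]$. The result then follows from (N1) and Lemma~\ref{L:subst}(i).

Otherwise $P(n)=P_1(n^g)+P_2(n)$, where $P_2\in\Q[n]$, and $P_1$ has degree greater than $h$ and an irrational leading coefficient. Splitting the residue class, we may assume that $e(P_2(n))$ is constant on it. The sequence $c_1(u)=e(P_1(u))\,c(u)$ has mean zero on every residue class. Indeed, $h$ applications of van der Corput's inequality remove the $h$ shifted functions in $c$, and leave a nonconstant polynomial phase with irrational leading coefficient. Since $c_1\in\cC_K$ for some $K$, (N1) and Lemma~\ref{L:subst}(ii) give $\E_z\,c_1(p(z))=0$.
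\end{proof}

The next lemma adapts an interpolation argument of Frantzikinakis (\cite{F2}).

\begin{lemma}\label{L:span}
If $\psi$ is a basic $\ell$-step nilsequence and $k\in\N$, then $(\psi(u^k))_u$ is a uniform limit of linear combinations of elements of $\cC_{k\ell}$.
\end{lemma}

\begin{proof}
Put $K=k\ell$, and write $\psi(u)=f(\tau^u\Gamma)$ with $G$ connected and simply connected. Let $(G_i)$ be the lower central series of $G$. Let $\mathcal P$ be the group of polynomial sequences $\gamma\colon\Z\to G$ adapted to the filtration $(G_{\lceil i/k\rceil})_{i\ge1}$, which has degree at most $K$. For $\gamma\in\mathcal P$, the map $\log\gamma$ is a polynomial of degree at most $K$. For any lattice $\Gamma'$ in $G$, the $\Gamma'$-valued elements of $\mathcal P$ form a cocompact subgroup $\mathcal P(\Gamma')$ (see \cite[Chapter~14]{HK3}).

Put $t_i=(K+1)!/i$ for $i\in[K+1]$. By Lagrange interpolation, $\log\gamma(0)$ is a fixed rational combination of the vectors $\log\gamma(t_i)$. The set $\log\Gamma$ contains a lattice $\Lambda$ of the Lie algebra. For sufficiently divisible $N$, the set $\Gamma'=\exp(N\Lambda)$ is a lattice in $G$, and
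\[
\gamma(t_1),\dots,\gamma(t_{K+1})\in\Gamma'\ \Longrightarrow\ \gamma(0)\in\Gamma\qquad(\gamma\in\mathcal P).
\]
Since $\mathcal P/\mathcal P(\Gamma')$ is compact, it follows that $f(\gamma(0)\Gamma)$ is a continuous function of $(\gamma(t_i)\Gamma')_i$, defined on a closed subset of $(G/\Gamma')^{K+1}$. Approximate it uniformly by sums of products of continuous functions of the separate coordinates.

For $x,u\in\Z$, apply this to $\gamma(t)=\tau^{(u+tx/(K+1)!)^k}$. Here $\gamma(0)=\tau^{u^k}$, and $\gamma(t_i)$ depends only on $x+iu$. So $\psi(u^k)$ is approximated, uniformly in $x$ and $u$, by linear combinations of products $\prod_{i=1}^{K+1}f_i(x+iu)$ with $|f_i|\le1$. Replace $x$ by $x-u$, average over $x$, and use Lemma~\ref{L:C}(ii).
\end{proof}

\subsection{A convexity lemma}

\begin{lemma}\label{L:minimax}
Let $G_{i,N}$ be continuous functions from a compact metric space to $[0,1]$, defined for $i\in\N$ and for $N$ large in terms of $i$. Let $\e>0$, and suppose that $\limsup_i\limsup_NG_{i,N}\le\e$ at every point. Then some finite convex combination of the $G_{i,N}$ is everywhere less than $2\e$.
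\end{lemma}

\begin{proof}
Otherwise the Hahn--Banach theorem separates their convex hull from the open convex set $\{G\colon\max G<2\e\}$. The separating functional is positive. So there is a probability measure $\pi$ with $\int G_{i,N}\,d\pi\ge2\e$ for all $i$ and $N$. Two applications of Fatou's lemma give a contradiction.
\end{proof}

\subsection{A uniform form of Walsh's theorem}\label{SS:Walsh}
Consider pairs $(\lambda_j,\lambda_j')$, $j\in[J]$, of finitely supported probability measures on $\Z$. They form an \emph{$\eta$-chain} if, for $i<j$, translation by any point of $\supp\lambda_i\cup\supp\lambda_i'$ changes each of $\lambda_j$ and $\lambda_j'$ by at most $\eta$ in $\ell^1$.

The dual functions and the reduction of polynomial families in the next proof are those of Walsh (\cite{W}). We give the details because we need arbitrary chains of measures. For linear iterates and ordinary averages, see \cite{DDRST} for norm-variation estimates.

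\begin{lemma}\label{L:Walsh}
For all $K\in\N$ and $\e>0$ there are $C,\eta>0$ such that
\[
\sum_{j\le J}\|\lambda_j(F)-\lambda_j'(F)\|_2\le C+\e J
\]
for every $\eta$-chain, of any length $J$, and every polynomial product $F$ of size at most $K$.
\end{lemma}

\begin{proof}
We absorb constant terms into the functions, merge factors with equal polynomials, and discard a factor that does not depend on $n$. Unless nothing remains, we have $F(n)=\prod_{k=1}^sT_{p_k(n)}f_k$. Here $p_0=0,p_1,\dots,p_s$ are distinct and vanish at $0$, and the distinguished polynomial $p_s$ has the maximal degree $D$. Let $w_d$ be the number of distinct leading coefficients among those $p_k-p_s$, $0\le k<s$, that have degree $d$. The \emph{type} is $(D,w_D,\dots,w_1)$, and types are well ordered lexicographically. We prove the estimate by induction on the type, with constants depending on the type, on $s$, and on $\e$. This suffices, since only finitely many types occur when $s$ and $D$ are bounded.

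\emph{The reduced family.} For $n\in\Z$ consider the polynomials in $m$
\begin{equation}\label{E:reduced}
p_k(m),\qquad p_s(m)+(p_k-p_s)(n+m)\qquad(0\le k<s),
\end{equation}
with their constant terms removed. Their differences with $p_s$ have the same set of leading terms as the polynomials $p_k-p_s$, $k<s$. Let $d$ be least with $w_d>0$. If $d<D$, distinguish a polynomial $p_k$ with $\deg(p_k-p_s)=d$. It has degree $D$, the numbers $w_D,\dots,w_{d+1}$ do not change, and $w_d$ drops by one. If $d=D$, the coefficients of $m^D$ in \eqref{E:reduced} take only $w_D$ values, so either $D$ or $w_D$ drops. Thus \eqref{E:reduced} is trivial or has smaller type. Given $\e'>0$, let $C'$ and $\eta'$ be constants that work for all these families, and let $\eta\le\eta'$.

\emph{Dual functions.} Put $\nu_j=\lambda_j-\lambda_j'$, and define operators on $L^2(\mu)$ by
\[
\Delta_jf=\sum_n\nu_j(n)\,T_{p_s(n)}f\prod_{0<k<s}T_{p_k(n)}f_k .
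\]
Let $g_j=\Delta_jf_s=\nu_j(F)$ and $u_j=\Delta_j^*g_j$. Explicitly,
\[
u_j=\sum_n\nu_j(n)U_j(n),\qquad U_j(n)=T_{-p_s(n)}\Big(g_j\prod_{0<k<s}T_{p_k(n)}\bar f_k\Big).
\]
We have $|g_j|\le2$, $|U_j(n)|\le2$ and $|u_j|\le4$.

Let $i<j$. For $m$ in the support of $\lambda_i$ or $\lambda_i'$, replacing $U_j(n)$ by $U_j(n+m)$ changes $u_j$ by at most $4\eta$ pointwise. Hence $\Delta_iu_j$ is within $8\eta$ of $2\sum_n\nu_j(n)\,\nu_i(F_{j,n})$, where
\[
F_{j,n}(m)=\tfrac12\,T_{p_s(m)}U_j(n+m)\prod_{0<k<s}T_{p_k(m)}f_k .
\]
This is a polynomial product with the family \eqref{E:reduced}, and it does not depend on $i$. The induction hypothesis gives
\[
\sum_{i<j}\|\Delta_iu_j\|_2\le4(C'+\e'J)+8\eta J .
\]
Now $\langle f_s,u_j\rangle=\|g_j\|_2^2$ and $|\langle u_j,u_i\rangle|=|\langle\Delta_iu_j,g_i\rangle|\le2\|\Delta_iu_j\|_2$. Therefore
\[
\big(\E_{j\le J}\|g_j\|_2\big)^4\le\big(\E_{j\le J}\|g_j\|_2^2\big)^2\le\|\E_{j\le J}u_j\|_2^2\le16\Big(\frac{1+C'}{J}+\e'+2\eta\Big).
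\]
If $\e'$ and $\eta$ are small enough, the right side is at most $\e^4$ for all $J$ beyond some $J_0$. The lemma follows with $C=2J_0$.
\end{proof}

\end{document}
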